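\documentclass[twoside]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\Ce}{{\mathbb C}}
\renewcommand{\Re}{{\mathbb R}}
\newcommand{\Ze}{{\mathbb Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}

\begin{document}

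\title{Matrix Quantizations of Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an almost Poisson manifold has a strict quantization by matrix
algebras, with traces converging to a given measure of full support, exactly
when the bracket satisfies the Jacobi identity and the measure is invariant.
In particular, every unimodular Poisson manifold has a Hermitian strict
quantization by matrix algebras.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

The observables of a quantum system with finitely many levels are Hermitian
matrices. In a classical limit their product should become the product of
functions, their commutator a Poisson bracket, and their trace an integral.
This paper determines which brackets and integrals arise in this way.

The corresponding questions for formal power series in $\hbar$ have known
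answers. Kontsevich \cite{Kontsevich} constructed a star product on every
Poisson manifold. Felder and Shoikhet \cite{FS} showed that integration against
a volume form preserved by all Hamiltonian flows is a trace for a suitable star
product. Poisson manifolds having such a smooth positive density are called
\emph{unimodular} \cite{Weinstein}. The setting for operators is that of
Rieffel and Landsman \cite{Rieffel89, Rieffel98, Landsman}. We use the
terminology of Li \cite{Li}.

Manifolds are second countable, of positive dimension and without boundary. An
\emph{almost Poisson manifold} is a manifold $M$ with a smooth real bivector
field $\Pi$. Its bracket $\{f,g\}=\Pi(df,dg)$ need not satisfy the Jacobi
identity. We write $C_\infty(M)$ for the continuous functions vanishing at
infinity.

\begin{definition} \label{sq:def}
Let $I\subseteq\Re$ be closed, with $0$ as a non-isolated point. A (flabby)
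\emph{strict quantization} of $(M,\Pi)$ over $I$ consists of a continuous field
of $C^*$-algebras $\cA_\hbar$, $\hbar\in I$, with $\cA_0=C_\infty(M)$, and
linear maps $\pi_\hbar:C_c^\infty(M)\to\cA_\hbar$. It is required that $\pi_0$
be the inclusion, that each section $\hbar\mapsto\pi_\hbar(f)$ be continuous,
and that
\[
\lim_{\hbar\to0}\big\|[\pi_\hbar(f),\pi_\hbar(g)]/(\ii\hbar)
-\pi_\hbar(\{f,g\})\big\|=0 .
\]
It is \emph{Hermitian} if the $\pi_\hbar$ preserve the involution. We call it a
\emph{matrix quantization} if $\cA_\hbar$ is a full matrix algebra for every
$\hbar\neq0$.
\end{definition}

\begin{definition} \label{tracial:def}
Let $\mu$ be a positive Radon measure on $M$. A strict quantization is
\emph{$\mu$-tracial} if there are lower semicontinuous traces $\tau_\hbar$ on
$\cA_\hbar$, $\hbar\ne0$, such that for all $f,g\in C_c^\infty(M)$ the element
$\pi_\hbar(f)$ is of trace class, its trace norm stays bounded as $\hbar\to0$,
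and
\[
\lim_{\hbar\to0}\tau_\hbar\big(\pi_\hbar(f)\pi_\hbar(g)\big)=\int fg\,d\mu .
\]
The measure $\mu$ is \emph{invariant} if $\int\{f,g\}\,d\mu=0$ for all
$f,g\in C_c^\infty(M)$.
\end{definition}

Li \cite{Li} proved that every almost Poisson manifold has a strict
quantization. Clou\^atre and Timko \cite{CT} recently gave another proof for
parallelizable manifolds. Li's quantizations are not Hermitian unless $\Pi=0$.
As Hawkins \cite{Hawkins} points out, their algebras contain all of
$C_\infty(M)$, and the Jacobi identity plays no role in them. The standard
Hermitian constructions need extra structure, such as an action of $\Re^d$
\cite{Rieffel93} or an integrable Lie algebroid \cite{LR}.

Matrix quantizations with a trace condition are known in physics as matrix
regularizations \cite{Hoppe, AHH}. Toeplitz operators provide them for compact
K\"ahler manifolds with integral class \cite{BMS}, and more generally for
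compact integral symplectic manifolds \cite{BU, MM}. See \cite{HH} for
irrational classes. For degenerate brackets there is the work of Gohara and
Sako \cite{GS, Sako} on Lie--Poisson algebras, which uses a weaker notion
without operator norms. We know of no general existence theorem for matrix
quantizations of degenerate brackets. We prove:

\begin{theorem} \label{main:thm}
Let $(M,\Pi)$ be an almost Poisson manifold and let $\mu$ be a positive Radon
measure on $M$ with full support. The following are equivalent.

(1) The bracket satisfies the Jacobi identity and $\mu$ is invariant.

(2) $M$ has a $\mu$-tracial strict quantization.

(3) $M$ has a $\mu$-tracial Hermitian matrix quantization over
$\{0\}\cup\{1/k:k\geq1\}$.

In (3) the maps $\pi_{1/k}$ can be taken to be surjective, completely positive
and contractive, and unital if $M$ is compact, with
$\tau_{1/k}(\pi_{1/k}(f))\to\int f\,d\mu$.
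\end{theorem}

Thus the Jacobi identity, which is irrelevant to Li's theorem, becomes
necessary once traces are required. Together with invariance of the measure it
is also sufficient. The rank of $\Pi$ may vary arbitrarily, $M$ may be
noncompact and $\mu$ may be singular. No integrability or integrality is
assumed. The theorem is of first order in $\hbar$, as is
Definition~\ref{sq:def}. It gives no rate of convergence and no bound on the
size of the matrices.

The proof borrows several ideas. The closed current $e^\Pi\mu$ is an analogue
of the Ruelle--Sullivan current \cite{RS}. Lemma~\ref{cone:lemma} is an
ampleness argument of the kind used in convex integration \cite{Gromov}. Our
local models are Toeplitz operators on kernels of Dirac operators, as in
\cite{BU, MM}, and we compare them in a version of the Roe algebra \cite{HR}.
The gluing uses the Bott--Dirac operator \cite{HKT}. It follows a principle
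familiar from the classification of $C^*$-algebras, that a summand of small
trace can be absorbed by a large one; see for example \cite{TWW}.

In Section~\ref{trace:sec} we prove that (2) implies (1). In
Section~\ref{quant:sec} we state the main technical result,
Theorem~\ref{model:thm}, deduce Theorem~\ref{main:thm} from it, and give
examples. The rest of the paper proves Theorem~\ref{model:thm}.
Section~\ref{line:sec} turns a closed form into line bundles.
Section~\ref{proj:sec} builds from them one sequence of finite dimensional
spaces on which the commutation relations can be solved near each point.
Section~\ref{glue:sec} glues the local solutions.

\section{Traces and the Jacobi Identity}
\label{trace:sec}

\begin{proposition} \label{necessary:prop}
Let $\mu$ be a positive Radon measure on an almost Poisson manifold $M$. If $M$
has a $\mu$-tracial strict quantization, then $\mu$ is invariant and the Jacobi
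identity holds on the support of $\mu$.
\end{proposition}
\begin{proof}
Write $\hat f=\pi_\hbar(f)$. Continuity of the field gives
$\|\hat f\hat g-\pi_\hbar(fg)\|\to0$. By the bound on trace norms,
$\|a_\hbar-\hat g\|\to0$ implies
$\tau_\hbar(\hat fa_\hbar)\to\int fg\,d\mu$. Divide the identity
$\tau_\hbar(\hat f[\hat g,\hat h]+\hat g[\hat f,\hat h])=0$ by $\ii\hbar$ and
pass to the limit. We get $\int\{fg,h\}\,d\mu=0$. Taking $g=1$ on $\supp f$
shows that $\mu$ is invariant. The same identity gives
\begin{equation} \label{parts:eq}
\int\{f,g\}h\,d\mu=\int f\{g,h\}\,d\mu .
\end{equation}

A cyclic permutation of five letters is even. Hence
\[
\sum_{\sigma\in S_4}\sgn(\sigma)\,
\tau_\hbar\big(\hat f_0[\hat f_{\sigma(1)},\hat f_{\sigma(2)}]
[\hat f_{\sigma(3)},\hat f_{\sigma(4)}]\big)
\]
is alternating in all five functions. Divide by $\hbar^2$ and pass to the
limit. We find that $\int f_0A(f_1,f_2,f_3,f_4)\,d\mu$ is alternating, where
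\[
A(f_1,f_2,f_3,f_4)=\{f_1,f_2\}\{f_3,f_4\}+\{f_1,f_3\}\{f_4,f_2\}
+\{f_1,f_4\}\{f_2,f_3\}.
\]
Take $f_0=1$ near $\supp f_1$ and exchange $f_0$ and $f_1$. This gives
$\int A(f_1,f_2,f_3,f_4)\,d\mu=0$. By (\ref{parts:eq}),
\[
\int f_1\big(\{f_2,\{f_3,f_4\}\}+\{f_3,\{f_4,f_2\}\}
+\{f_4,\{f_2,f_3\}\}\big)\,d\mu=0 .
\]
Since $f_1$ is arbitrary, the second assertion follows.
\end{proof}

\section{Matrix Quantizations of Poisson Manifolds}
\label{quant:sec}

Here is the idea of the construction. For an integral symplectic form $\omega$,
Toeplitz operators act on the kernel of a Dirac operator twisted by a line
bundle, and the index theory of that operator is governed by the closed form
$e^\omega$. A degenerate bracket has no $\omega$, but the current $e^\Pi\mu$ is
closed and can take the place of $e^\omega$. After smoothing, it is at each
point a positive combination of forms $\pm e^\omega$, where $\omega$ is
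nondegenerate and its dual bivector is close to $\Pi$. So locally the
quantization should be a direct sum of Toeplitz quantizations. The difficulty
is that these decompositions do not agree on overlaps.

We begin with the cones of such combinations. Let $V$ be a finite dimensional
real vector space, let $O\subseteq\wedge^2V$ be nonempty, and let
$s:O\to\{\pm1\}$ be locally constant. Denote by
$\cC(O)\subseteq\wedge^{\rm ev}V$ the set of nonempty finite linear
combinations, with positive coefficients, of the elements $s(\Omega)e^\Omega$,
$\Omega\in O$.

\begin{lemma} \label{cone:lemma}
Suppose that $O$ is open.

(1) $\cC(O)$ is open, and $\cC(O')=\cC(O)$ for every dense $O'\subseteq O$.

(2) Let $\theta:V'\to V$ be a linear surjection, extended to the exterior
algebras. Give $\theta^{-1}O\subseteq\wedge^2V'$ the sign $s\circ\theta$. Then
$\cC(\theta^{-1}O)=\theta^{-1}\cC(O)$.
\end{lemma}
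\begin{proof}
In any basis $e^\Omega=\prod_{i<j}(1+\Omega_{ij}e_i\wedge e_j)$. So for a
nonzero linear functional $\ell$ on $\wedge^{\rm ev}V$, the polynomial
$\ell(e^\Omega)$ is nonzero and is affine in each entry $\Omega_{ij}$. In
particular it is harmonic.

(1) If $\ell\neq0$ is nonnegative on $\cC(O)$, the mean value property shows
that it is strictly positive on every generator. Hence all generators are
interior points, and $\cC(O)$ is open. The set $\cC(O')$ is convex and dense in
this open set, so equals it.

(2) One inclusion is clear. Suppose that $\theta c\in\cC(O)$ and
$c\notin\cC(\theta^{-1}O)$. Choose $\ell\ne0$ nonnegative on
$\cC(\theta^{-1}O)$ with $\ell(c)\le0$. In a basis adapted to $\ker\theta$, a
fibre $\theta^{-1}(\omega)$, $\omega\in O$, is obtained by fixing some entries
and leaving the others free. On it $\ell(e^\Omega)$ does not change sign and is
affine in each free entry, so it is constant. Since the $e^\Omega$ for $\Omega$
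in an open set span $\wedge^{\rm ev}V'$, we get $\ell=\ell'\circ\theta$. Then
$\ell'\ne0$ is nonnegative on the open set $\cC(O)$, so
$\ell(c)=\ell'(\theta c)>0$. This is a contradiction.
\end{proof}

\begin{definition} \label{datum:def}
A \emph{datum} $(W,x,g)$ consists of a closed oriented manifold $W$ of even
dimension $d$, smooth real functions $x_1,\dots,x_n$ on $W$, and a
skew-symmetric $n\times n$ matrix $g$ of smooth real functions on $W$.

For a nondegenerate $\omega\in\wedge^2T_w^*W$ let $\sgn\omega$ be the sign of
$\omega^{d/2}$. Let $\Pi_\omega$ be the dual bivector, so that
$dy_1\wedge dy_2$ is dual to $\partial_1\wedge\partial_2$. Given $\eta>0$, call
$\omega$ \emph{$\eta$-admissible} if
\[
|\Pi_\omega(dx_i,dx_j)-g_{ij}(w)|<\eta\qquad\text{for all }i,j.
\]
Let $\cC_w$ be the cone generated as above by the elements
$\sgn(\omega)e^\omega$ with $\omega$ $\eta$-admissible at $w$. A smooth real
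even form $\rho$ is \emph{$\eta$-positive} if $\rho(w)\in\cC_w$ for all $w$.
\end{definition}

The top degree part $\rho_d$ of such a form is a positive volume form. A point
of $\cC_w$ is interior to the cone on finitely many generators, and in a chart
these stay admissible near $w$. Thus $\bigcup_w\cC_w$ is open in
$\wedge^{\rm ev}T^*W$.

We write $\tr$ for the normalized trace on matrices and $\Tr$ for the usual
trace. Everything rests on the following result.

\begin{theorem} \label{model:thm}
For each $n$ there are constants $C_n$ and $\eta_n>0$ with the following
property. Let $(W,x,g)$ be a datum with $n$ functions, let $0<\eta\le\eta_n$,
and let $\rho$ be a closed $\eta$-positive form. Then for all large integers
$k$ there are nonzero finite dimensional Hilbert spaces $H_k'$, unital positive
maps $\Psi_k:C(W)\to B(H_k')$ and Hermitian $\hat x_{k,j}\in B(H'_k)$ such that,
for $f,f'\in C(W)$ and $k\to\infty$,

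(1) $\|\Psi_k(f)\Psi_k(f')-\Psi_k(ff')\|\to0$ and
$\|\hat x_{k,j}-\Psi_k(x_j)\|\to0$;

(2) $\limsup\|k[\hat x_{k,i},\hat x_{k,j}]-\ii\Psi_k(g_{ij})\|\le C_n$;

(3) $\limsup\big|\tr\Psi_k(f)-\int f\rho_d\big/\int\rho_d\big|
\le C_n\eta\|f\|$.
\end{theorem}

The constant in (2) does not depend on $x$ or $g$, so it can be made small by
rescaling them. The proof occupies
Sections~\ref{line:sec}--\ref{glue:sec}. The next lemma supplies the forms
$\rho$. It is the only step of the construction that uses the Jacobi identity.

\begin{lemma} \label{current:lemma}
Let $M$ be an oriented Poisson manifold of even dimension $d$, with an
invariant measure $\mu$ of full support. Let $K\subseteq M$ be compact. There
are a closed oriented $d$-manifold $W$ containing a neighborhood of $K$, and
closed even forms $\rho^\delta$ on $W$ for small $\delta>0$, such that:

(1) $\int_W\rho^\delta_d$ is bounded, and
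$\int f\rho_d^\delta\to\int f\,d\mu$ as $\delta\to0$ for continuous $f$
supported in $K$;

(2) if $x_1,\dots,x_n$ are smooth real functions supported in $K$,
$g_{ij}=\{x_i,x_j\}$ and $\eta>0$, then $\rho^\delta$ is $\eta$-positive for
$(W,x,g)$ when $\delta$ is small.

Functions are extended to $W$ by zero. If $K=M$ one can take $W=M$.
\end{lemma}
\begin{proof}
For compactly supported even forms put
$T(\alpha)=\int\langle\alpha,e^\Pi\rangle\,d\mu$. Let $\iota$ be contraction
with $\Pi$. The Jacobi identity says that $\iota d-d\iota$ commutes with
$\iota$ \cite{Koszul}. So for $\beta$ of degree $2j-1$ we have
$\iota^jd\beta=j\,\iota d(\iota^{j-1}\beta)$. A compactly supported $1$-form is
a finite sum of forms $f\,df'$ with $f,f'\in C_c^\infty(M)$, and
$\iota d(f\,df')=\{f,f'\}$. Hence $T(d\beta)=0$.

We smooth $T$ by de Rham's method. Let $K'$ be a compact smooth domain with $K$
in its interior. Choose compactly supported vector fields $V_1,\dots,V_q$
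spanning $TM$ over $K'$, and put $\Phi_s=\exp(s_1V_1)\cdots\exp(s_qV_q)$. Let
$\vartheta_\delta$ be a smooth probability density supported in
$|s|\le\delta$ and positive at $0$. Then
$T^\delta=\int\Phi_{s*}T\,\vartheta_\delta(s)\,ds$ is closed. For small $s$ and
$y$ near $K'$, the map $s\mapsto\Phi_s(y)$ is a submersion. Integration along
its fibres shows that near $K'$ we have
$T^\delta(\alpha)=\int\alpha\wedge\rho'$ for a smooth closed even form $\rho'$.
Since $\mu$ has full support, $\rho'_d>0$.

For a positive volume element $v$ and an even multivector $\xi$, define
$\xi^\flat$ by $(\alpha\wedge\xi^\flat)_d=\langle\alpha,\xi\rangle v$. In a
symplectic basis one sees that $(e^{\Pi_\omega})^\flat$ is a positive multiple
of $\sgn(\omega)e^\omega$. Nondegenerate bivectors are dense, so
Lemma~\ref{cone:lemma}(1) gives
\[
\cC_w=\cC(O_w)^\flat,\qquad
O_w=\{P\in\wedge^2T_w:\ |P(dx_i,dx_j)-g_{ij}(w)|<\eta\text{ for all }i,j\},
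\]
where $O_w$ has the sign $+1$. Take $v=\rho'_d$. Then $\rho'=\xi^\flat$, where
$\xi(y)$ is an average of the values $e^{(\Phi_{s*}\Pi)(y)}$, $|s|\le\delta$.
Thus $\xi\to e^\Pi$ uniformly on $K'$. As $\Pi(y)\in O_y$, the form $\rho'$ is
$\eta$-positive on $K$ for small $\delta$.

Let $W$ be the double of $K'$, or $M$ itself if $K=M$. Let $r:W\to K'$ be
smooth and equal to the identity near $K$. Define $\rho^\delta=r^*\rho'$ in
degrees below $d$. In degree $d$ put $\rho^\delta_d=\chi\rho'_d+(1-\chi)v_W$.
Here $v_W$ is a fixed positive volume form, and $0\le\chi\le1$ is a fixed
cutoff, equal to $1$ on $K$ and supported where $r$ is the identity. This form
is closed and satisfies (1). For $w\notin K$ we have $O_w=\wedge^2T_wW$. By
Lemma~\ref{cone:lemma}(2) with $V=0$, the cone $\cC_w$ then consists of all
even forms with positive top degree part. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
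Clearly (3) implies (2), and (2) implies (1) by
Proposition~\ref{necessary:prop}. Assume (1).

We first choose finite rank operators
\[
\Theta_jf=\sum_{i=1}^nf(y_i)\,x_i,\qquad
y_i\in M,\quad 0\le x_i\in C_c^\infty(M),\quad\sum_ix_i\le1,
\]
with $n,y_i,x_i$ depending on $j$, and with $\sum x_i=1$ if $M$ is compact. We
want $\Theta_jf\to f$ in $C^1$, with supports in a fixed compact set, for each
$f\in C_c^\infty(M)$. Take a locally finite smooth partition of unity
$(\psi_\nu)$ with compact supports in charts. Let $B$ be a mollification of
$\prod_a\max(1-|y_a|,0)$. In a chart, the sum of $f(v)B((y-v)/h)$ over a grid
of mesh $h$ is a mollification of the multilinear interpolant of $f$. It
converges to $f$ locally in $C^1$ as $h\to0$. Multiply it by $\psi_\nu$ and sum
over $\nu\le j$, or over all $\nu$ if $M$ is compact. With $h=h_j\to0$ small
enough, this defines $\Theta_j$.

Fix $j$ and put $\epsilon=1/(jn^3)$. Let $\tilde M$ be the orientation cover of
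$M$, multiplied by a circle with zero bracket if $\dim M$ is odd. The map
$\tilde M\to M$ is proper and Poisson, and $\mu$ is the image of an invariant
measure of full support. Pull the $x_i$ back to $\tilde M$ and apply
Lemma~\ref{current:lemma} to the union of their supports. Choose $R$ with
$C_nR^{-2}<\epsilon$. Apply Theorem~\ref{model:thm} to the functions $Rx_i$ and
their brackets, taking first $\eta$ and then $\delta$ small. Divide the
resulting matrices by $R$ and call them $\hat x_i$. Put
$c=\int\rho^\delta_d$ and
\[
\delta_k=\max_i\|\hat x_i-\Psi_k(x_i)\|,\qquad
a_i=(\hat x_i+\delta_k)/(1+2n\delta_k).
\]
Then $\delta_k\to0$, $a_i\ge0$ and $\sum a_i\le1$. If $M$ is compact, replace
$a_1$ by $1-\sum_{i>1}a_i$. For all large $k$, each of the quantities
\begin{gather*}
\|a_i-\Psi_k(x_i)\|,\qquad\|a_ia_l-\Psi_k(x_ix_l)\|,\qquad
\|k[a_i,a_l]-\ii\Psi_k(\{x_i,x_l\})\|,\\
\Big|c\tr a_i-\int x_i\,d\mu\Big|,\qquad
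\Big|c\tr(a_ia_l)-\int x_ix_l\,d\mu\Big|
\end{gather*}
is less than $n\epsilon=1/(jn^2)$.

Now let $j=j(k)$ tend to infinity so slowly that these bounds hold, and put
\[
\pi_{1/k}(f)=\sum_if(y_i)a_i,\qquad\tau_{1/k}=c\tr .
\]
For the finitely many remaining $k$ use a point evaluation. These maps are
completely positive contractions on $C_\infty(M)$, unital if $M$ is compact.
Let $f,f'\in C_c^\infty(M)$ have norm at most $1$. Up to errors of norm $1/j$,
the matrices $\pi_{1/k}(f)$, $\pi_{1/k}(f)\pi_{1/k}(f')$ and
$k[\pi_{1/k}(f),\pi_{1/k}(f')]$ are the images under the contraction $\Psi_k$
of $\Theta_jf$, $\Theta_jf\cdot\Theta_jf'$ and $\ii\{\Theta_jf,\Theta_jf'\}$.
Hence $\pi_{1/k}$ is asymptotically multiplicative and satisfies the commutator
condition of Definition~\ref{sq:def}. In the same way
\[
\tau_{1/k}(\pi_{1/k}(f))\to\int f\,d\mu,\qquad
\tau_{1/k}(\pi_{1/k}(f)\pi_{1/k}(f'))\to\int ff'\,d\mu .
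\]
Positivity gives the bound on trace norms.

For $f'\ge0$ we get
$|\int ff'd\mu|\le\liminf\|\pi_{1/k}(f)\|\int f'd\mu$. Since $\mu$ has full
support, $\|\pi_{1/k}(f)\|\to\|f\|$. Therefore the families $(f,(b_k))$ with
$f\in C_\infty(M)$ and $\|b_k-\pi_{1/k}(f)\|\to0$ are the sections of a
continuous field over $\{0\}\cup\{1/k\}$.

Finally choose distinct points $y_i'$, and positive matrices $a_i'$ which span
$B(H_k')$ and have sum $1$. The map
$f\mapsto(1-s)\pi_{1/k}(f)+s\sum f(y_i')a_i'$ is onto for all but finitely many
$s$. Taking $s=s_k>0$ small enough preserves all the limits above.
\end{proof}

\begin{corollary} \label{unimodular:cor}
Every unimodular Poisson manifold has a Hermitian matrix quantization. An
almost Poisson manifold is a unimodular Poisson manifold if and only if it has
a $\mu$-tracial matrix quantization for some smooth positive density $\mu$.
\end{corollary}

The measure can sometimes be omitted from the question.

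\begin{corollary} \label{minimal:cor}
If a compact Poisson manifold has a matrix quantization with unital maps, then
it has an invariant probability measure. The converse holds when every
symplectic leaf is dense.
\end{corollary}
\begin{proof}
We have $\|\pi_\hbar(f)\|\to\|f\|$ and
$\|\pi_\hbar(|f|^2)-\pi_\hbar(f)^*\pi_\hbar(f)\|\to0$. So along some sequence
$\hbar\to0$ the functionals $\tr\circ\,\pi_\hbar$ converge to a probability
measure $\mu$. Over this sequence the quantization is $\mu$-tracial, and
Proposition~\ref{necessary:prop} applies. Conversely, an invariant measure is
preserved by Hamiltonian flows, so its support is a closed union of leaves.
\end{proof}

\begin{example}
Let $v$ be a volume form on an $m$-manifold and let $h_1,\dots,h_{m-2}$ be any
smooth real functions. The formula
$\{f,g\}v=df\wedge dg\wedge dh_1\wedge\dots\wedge dh_{m-2}$ defines a Poisson
bracket, and $v$ is invariant by Stokes' theorem. So this bracket has a matrix
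quantization, whatever the singularities of the level sets of the $h_i$.
\end{example}

\begin{example}
Lebesgue measure on the dual $\mathfrak g^*$ of a Lie algebra is invariant
exactly when $\mathfrak g$ is unimodular \cite{Weinstein}. So
$\mathfrak{sl}_2(\Re)^*$ has a Hermitian matrix quantization, although
$\mathfrak{sl}_2(\Re)$ has no nonzero representation by skew-Hermitian
matrices.
\end{example}

\begin{example}
Let $M=\Gamma\backslash SL_2(\Re)$ be compact. Take invariant vector fields
with $[V_1,V_2]=V_2\neq0$, and put $\Pi=V_1\wedge V_2$. This is a Poisson
structure. An invariant $1$-form $\beta$ with $\beta(V_2)=1$ satisfies
$\langle d\beta,\Pi\rangle=-1$, so a nonzero constant is a sum of brackets.
Hence $M$ has no invariant probability measure, and no matrix quantization with
unital maps.
\end{example}

\begin{remark}
The limit of the normalized traces of a matrix quantization need not have full
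support. So Theorem~\ref{main:thm} does not decide in every case whether a
matrix quantization exists when no condition is put on the traces.
\end{remark}

\section{Line Bundles}
\label{line:sec}

From now on $(W,x,g)$, $\eta$ and $\rho$ are as in Theorem~\ref{model:thm}, and
admissible means $\eta$-admissible. Call a real $2$-form $\sigma$
\emph{integral} if $\ii\sigma$ is the curvature of a Hermitian line bundle
$L_\sigma$ with connection.

\begin{lemma} \label{reduce:lemma}
It suffices to prove Theorem~\ref{model:thm} when $W$ is connected and
$\rho=\sum_\beta q_\beta e^{\sigma_\beta}$ is a finite sum with
$q_\beta\in\Ze$ and $\sigma_\beta$ integral.
\end{lemma}
\begin{proof}
The components of $W$ can be treated separately, and the resulting matrices
added with suitable multiplicities. So let $W$ be connected.

Let $\phi:W'\to W$ be the projectivization of a complex vector bundle of rank
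$q+1$. It carries an integral form $\sigma$ which is symplectic on the fibres.
Orient $W'$ by $W$ and $\sigma^q$, and pull back $x$ and $g$. We use Thurston's
trick \cite{Thurston}. Split $TW'$ into the vertical bundle and its
$\sigma$-orthogonal complement. In this splitting $\phi^*\omega+s\sigma$ is the
direct sum of $s\sigma^{\rm vert}$ and $\omega+s\sigma^{\rm hor}$. If $\omega$
is admissible, then for small $s>0$ this form is admissible and has the same
sign. Locally on $W$, the values of $\rho$ are positive combinations of
$\sgn(\omega)e^\omega$ for finitely many continuous admissible forms $\omega$.
By compactness, the closed form $\phi^*\rho\wedge e^{s\sigma}$ is
$\eta$-positive for small $s>0$. Its top degree part pushes forward to a
positive constant times $s^q(\rho_d+O(s))$. So we may replace $W$ by $W'$, at
the cost of an arbitrarily small change of the normalized measure in total
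variation.

The Chern characters of finitely many bundles span $H^{\rm ev}(W;\Re)$. Repeat
the construction until these bundles split into line bundles. Then $[\rho]$ is
a real polynomial in classes of integral forms. The real span of the forms
$e^\sigma$, with $\sigma$ integral, is an algebra. It contains each
$\sigma=\log e^\sigma$. Exact $2$-forms are integral, and an exact even form is
a finite sum of products $df_1\wedge\dots\wedge df_{2j}$. Hence this algebra
contains $\rho$. Since $\eta$-positivity is an open condition, we may make the
coefficients rational by a small perturbation, and then clear denominators.
\end{proof}

\begin{lemma} \label{local sum:lemma}
After $\rho$ is multiplied by a positive integer, every point of $W$ has a
contractible neighborhood $U$ with the following property. There are a smooth
map $\theta:W\to\Re^m$, a torus $\mathbb T=\Re^m/R\Ze^m$, and finitely many
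constant integral forms $\Sigma_\beta$, $\Omega_\nu$ on $\mathbb T$ such that

(1) on $U$ we have $\theta^*\Sigma_\beta=\sigma_\beta$, and each
$\omega_\nu=\theta^*\Omega_\nu$ is admissible, with sign $s_\nu$;

(2) $\rho=\sum_\nu s_\nu e^{\omega_\nu}$ on $U$;

(3) $\sum_\beta q_\beta[L_{\Sigma_\beta}]=\sum_\nu s_\nu[L_{\Omega_\nu}]$ in
$K^0(\mathbb T)$.
\end{lemma}
\begin{proof}
In coordinates $y_a$ near a point $w$, write
$\sigma_\beta=\sum_adf_{\beta a}\wedge dy_a$. Let $\theta$ have the components
$y_a$ and $f_{\beta a}$ near $w$. It is an immersion there, and
$\sigma_\beta=\theta^*\Sigma_\beta$ for constant forms $\Sigma_\beta$ with
integer entries. Apply both parts of Lemma~\ref{cone:lemma} to the surjection
$\theta_w^*$. We obtain
\[
\sum_\beta q_\beta e^{\Sigma_\beta}=\sum_\nu t_\nu s_\nu e^{\Omega_\nu},
\qquad t_\nu>0,
\]
where $\Omega_\nu$ has rational entries and $\theta_w^*\Omega_\nu$ is
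admissible of sign $s_\nu$. This is a rational linear system for the $t_\nu$,
so they can be taken rational. The forms $\theta^*\Omega_\nu$ stay admissible
on a neighborhood $U$ of $w$.

Cover $W$ by finitely many such sets, clear all denominators, and repeat terms
so that $t_\nu=1$. Choose $R$ so that $R^2/2\pi$ is a common denominator of the
entries of the $\Omega_\nu$. All the constant forms are then integral on
$\mathbb T$. The displayed identity gives (2). It also gives (3), because the
Chern character of a torus is injective.
\end{proof}

\section{Local Projections}
\label{proj:sec}

Assume that $\rho$ is as in Lemmas~\ref{reduce:lemma} and
\ref{local sum:lemma}. Fix a Riemannian metric on $W$ and put
$\mathsf H=L^2(W)\otimes\ell^2$. An operator $a$ on $\mathsf H$ has
\emph{propagation} at most $r$ if $faf'=0$ whenever the supports of $f$ and
$f'$ are more than $r$ apart. Let $\cB_0$ be the $*$-algebra of bounded
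sequences $(a_k)$ with propagation $O(k^{-1/2})$. Let $\cK_0$ be the ideal of
those for which the rank of $1_Ba_k$ is bounded, uniformly in $k$ and in balls
$B$ of radius $k^{-1/2}$. Denote the norm closures by $\cB$ and $\cK$, and
their quotients modulo null sequences by $\dot\cB$ and $\dot\cK$. Using
$\ell^2$ we identify matrices over these algebras with their elements.

Let $\Gamma_k\subseteq W$ be a maximal $k^{-1/2}$-separated set, and partition
$W$ into cells around its points. An element of $\cB_0$ is a block matrix with
boundedly many nonzero blocks in each row and column. So $\|[f,a_k]\|$ is at
most a constant times the oscillation of $f$ at scale $O(k^{-1/2})$. This has
two consequences.

First, $C(W)$ is central in $\dot\cB$. Thus $\dot\cB$ and $\dot\cK$ are
$C(W)$-algebras, with fibres $\cB_w$ and $\cK_w$. We recall that in any
$C(W)$-algebra the norm $\|a(w)\|=\inf\{\|\chi a\|:\chi(w)=1\}$ is upper
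semicontinuous in $w$, and $\|a\|=\max_w\|a(w)\|$ \cite{Nilsen}. By functional
calculus, an equivalence of projections in one fibre extends to a neighborhood.

Second, conjugation by $e^{\ii\sqrt k\,s\cdot x}$ defines a continuous action
of $\Re^n$ on $\cK$ and on its fibres. \emph{Smooth} elements are those smooth
for this action, and we put $\delta_ja=\sqrt k\,[x_j,a]$. Smooth elements are
dense and closed under holomorphic functional calculus. So every projection of
$\dot\cK$ is equivalent to the image of a smooth projection of $\cK$, and
equivalent smooth projections in a fibre are smoothly equivalent.

Choose unit vectors $e_\gamma$, $\gamma\in\Gamma_k$, supported in the
respective cells, and let $e\in\cK$ project onto their span. Every element of
$\cK_0$ is a finite sum of sequences
$\sum_\gamma|u_\gamma\rangle\langle v_\gamma|$, with bounded vectors supported
within $O(k^{-1/2})$ of $\gamma$. Such a sequence factors through $e$. Hence
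$e$ is \emph{full}, that is, it generates $\cK$ as a closed ideal. So the
$K_0$-groups of $\dot\cK$ and $\cK_w$ are the Grothendieck groups of their
projections. A projection of $\cK$ lies within distance less than $1$ of
$\cK_0$, and therefore has rank $O(k^{d/2})$.

\begin{definition} \label{connection:def}
A \emph{connection} on a smooth projection $p\in\cK$ is a tuple
$b=(b_1,\dots,b_n)$ of smooth self-adjoint elements of $p\cK p$. Put
$Z_j=\sqrt k\,px_jp+b_j$. The \emph{curvature} is
\[
F_{ij}=[Z_i,Z_j]=p[\delta_ip,\delta_jp]p+p(\delta_ib_j-\delta_jb_i)p
+[b_i,b_j]\in\cK .
\]
The connection is \emph{admissible at $w$} if
$\|(F_{ij}-\ii g_{ij}p)(w)\|<\eta$ for all $i,j$.
\end{definition}

Note that $F_{ij}(w)$ depends only on $p(w)$ and $b(w)$, and that admissibility
is open in $w$. The aim of this section is:

\begin{proposition} \label{projection:prop}
There is a smooth projection $p\in\cK$ such that

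(1) for every $w\in W$ some connection on $p$ is admissible at $w$;

(2) for some $c>0$ we have $k^{-d/2}\Tr(fp_k)\to c\int f\rho_d$ for all
$f\in C(W)$.
\end{proposition}

Let $E=(E_k)$ be Hermitian bundles of fixed rank on $W$, with connections of
curvature $O(k)$. Let $D$ be $k^{-1/2}$ times the signature operator twisted by
$E_k$. It acts on sections of $\wedge T^*W\otimes E_k$, graded by the Hodge
involution, whose overall sign will be fixed below. Embed these sections in
$\mathsf H$ by measurable trivializations. The Weitzenb\"ock formula gives
\begin{equation} \label{weitz:eq}
\|k^{-1/2}\nabla\psi\|\le\|D\psi\|+O(1)\|\psi\| .
\end{equation}

Finite propagation speed gives $h(D)\in\cB$ for $h\in C_\infty(\Re)$. On a ball
of radius $k^{-1/2}$, the connection matrix in radial gauge is $O(k^{1/2})$.
Apply Rellich's lemma on the rescaled balls about $\Gamma_k$. For each
$\epsilon>0$ we get $\Xi\in\cK_0$ with
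$\|\psi-\Xi\psi\|\le\epsilon(\|\psi\|+\|k^{-1/2}\nabla\psi\|)$. With
(\ref{weitz:eq}) this shows that $h(D)\in\cK$.

So the projection $G(D)$ onto the graph of $D^+$ differs by an element of $\cK$
from the projection $1^-$ onto the odd sections. The difference class
\[
\ind E=[G(D)]-[1^-]\in K_0(\dot\cK)
\]
is additive in $E$ and independent of the trivializations. Denote its image in
$K_0(\cK_w)$ by $\ind_wE$.

\begin{lemma} \label{index:lemma}
(1) Suppose that on a fixed neighborhood of $w$ there are unitary isomorphisms
$u_k:E_k\to E_k'$ with $\|\nabla u_k\|=O(k^{1/2})$. Then $\ind_wE=\ind_wE'$.

(2) Suppose that $E_k$ is a line bundle of curvature $\ii k\omega$ near $w$,
with $\omega$ symplectic. Then there is a smooth positive $Q\in\cK$, which is a
projection in all fibres near $w$, such that $Q(w)$ is full in $\cK_w$ and
\[
\ind_wE=\sgn(\omega)[Q(w)],\qquad
\big(Q[\delta_iQ,\delta_jQ]Q\big)(w)=\ii\,\Pi_{\omega(w)}(dx_i,dx_j)\,Q(w).
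\]
Moreover $\Tr Q_k=O(k^{d/2})$, and for $f$ supported near $w$,
\[
k^{-d/2}\Tr(fQ_k^2)\to\pi^{-d/2}\int f\sgn(\omega)(e^\omega)_d .
\]
\end{lemma}
\begin{proof}
For two operators $D,D'$ on bundles identified near $w$, and a smooth cutoff
$\chi$ supported there,
\begin{equation} \label{resolvent:eq}
\chi(D+\ii)^{-1}-(D'+\ii)^{-1}\chi
=(D'+\ii)^{-1}(D'\chi-\chi D)(D+\ii)^{-1}.
\end{equation}

(1) Use a cutoff to change the connection of $E_k$ so that $u_k$ becomes
parallel near $w$. This adds to $D$ a bounded sequence of propagation zero. The
linear homotopy shows that the index is unchanged. Now the right side of
(\ref{resolvent:eq}) is $O(k^{-1/2})$, so the graph projections agree in the
fibre.

(2) Take Darboux coordinates $y$ centred at $w$. On this chart, $E_k$ with its
connection is the line bundle of constant curvature $\ii k\omega$ on $\Re^d$.
Let $D'$ be the operator on $\Re^d$ defined by this bundle and by the metric
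frozen at $w$. Identify the $L^2$ spaces near $w$ by an orthonormal frame and
the ratio of the densities. Then $D'-D=O(|y|)k^{-1/2}\nabla+O(k^{-1/2})$. Let
the support of $\chi$ shrink to $w$ in (\ref{resolvent:eq}), and use
(\ref{weitz:eq}). We see that $G(D)$ and $G(D')$, the latter cut off near $w$,
agree in $\cB_w$.

In an orthonormal basis at $w$, the form $\omega$ is a direct sum of planar
forms of strengths $\lambda_j>0$. So $D'^2$ is a sum of planar Pauli
Hamiltonians, with spectrum in $\{0\}\cup[2\min\lambda_j,\infty)$. Its kernel
is the lowest Landau level tensored with a space of dimension $2^{d/2}$. On
this kernel the Hodge involution equals $\sgn\omega$ times a sign depending
only on $d$. We choose the grading so that this last sign is $+1$. With respect
to Liouville measure, the integral kernel of the projection onto the lowest
Landau level has modulus
\begin{equation} \label{gauss:eq}
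(k/2\pi)^{d/2}\exp(-k|y-y'|^2/4)
\end{equation}
for a Euclidean norm compatible with $\omega$.

Let $P$ project onto $\ker D'$. Put $Q=\chi P\chi$, for a fixed real cutoff
$\chi$ equal to $1$ near $w$. The spectral gap gives $Q\in\cK$. By
(\ref{gauss:eq}) and Schur's test, $Q$ is smooth and is a projection in the
fibres near $w$. The trace formulas follow by integrating (\ref{gauss:eq}). As
$t\to\infty$, the projections $G(tD')$ converge to $1^-+\sgn(\omega)P$,
uniformly in $k$. This gives the formula for the index.

In a Darboux plane with $\omega=dy_1\wedge dy_2$, the operators
$y_1+\frac\ii k\nabla_2$ and $y_2-\frac\ii k\nabla_1$ commute with $\nabla$,
and their commutator is $\ii/k$. Since $P\nabla P=0$, they restrict to $Py_1P$
and $Py_2P$. Hence
\[
kP\big[[y_a,P],[y_b,P]\big]P=k[Py_aP,Py_bP]=\ii\,\Pi_\omega(dy_a,dy_b)P .
\]
By Taylor's formula and (\ref{gauss:eq}), $\delta_jQ$ agrees in $\cK_w$ with
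$\sum_a\partial_ax_j(w)\,\chi\sqrt k[y_a,P]\chi$. This gives the curvature
formula.

For fullness, split $\Gamma_k$ into boundedly many $Rk^{-1/2}$-separated sets.
For one of them, consider its points $\gamma$ near $w$, and let
$u_\gamma\in\ker D'$ be a normalized Gaussian centred at $\gamma$. Put
$V=\sum_\gamma|\chi u_\gamma\rangle\langle e_\gamma|\in\cK$. For large $R$ the
Gram matrix of the $u_\gamma$ is at least $1/2$. So in $\cK_w$ we have
$V^*QV=V^*V\ge\frac12\sum_\gamma|e_\gamma\rangle\langle e_\gamma|$. Thus $e(w)$
lies in the ideal generated by $Q(w)$.
\end{proof}

The next lemma will be used twice. It changes from one local choice to another
in only a few of $N$ copies at a time. To each changing copy it assigns $m$
copies which are not changing.

\begin{lemma} \label{links:lemma}
Let $U_1,\dots,U_r$ be an open cover of $W$, let $m\ge1$, and let
$0<\epsilon<1$. There exist an integer $N$, continuous partitions of unity
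$(\phi_a^l)_{a\le r}$ for $1\le l\le N$ with $\phi^l_a=0$ off $U_a$, and a
finite set of \emph{links} $(\chi,a,l;l_1,\dots,l_m)$, with the properties
below. In a link, $\chi\ge0$ is a continuous function, and the \emph{target}
$l$ and the \emph{sources} $l_1,\dots,l_m$ are distinct indices. Say that $l$
is \emph{pure} at $w$ if $\phi_a^l(w)=1$ for some $a$.

(1) In each link, $\phi_a^{l_\nu}=1$ on $\supp\chi$ for all $\nu$.

(2) If the supports of two different links meet, then no source of either is a
source or the target of the other.

(3) Let $\zeta_l$ be the sum of $\chi^2$ over the links with target $l$. Then
$\zeta_l\le1$, and $\zeta_l=1$ wherever $l$ is not pure.

(4) There are continuous functions $0\le\kappa_l\le1$ with
$\sum_l(1-\kappa_l)\le\epsilon N$, such that if $\kappa_l(w)\ne0$, then $l$ is
pure at $w$ and is not a source of a link whose support contains $w$.
\end{lemma}
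\begin{proof}
Take a partition of unity $(\psi_a)$ subordinate to the cover, and put
$h_a=\psi_1+\dots+\psi_a$ and $h_0=0$. Let $\phi_a^l(w)$ be the length of
$[l-1,l]\cap[Nh_{a-1}(w),Nh_a(w)]$.

There is $\Delta$ such that $W$ has finite covers by the interiors of
arbitrarily small closed balls, each ball meeting at most $\Delta$ of them. Put
$B=2(r+1)(m+1)\Delta$ and take $N\ge\max(B+rm,B/\epsilon)$. Choose the balls
$V$ so small that every $Nh_a$ oscillates by less than $1$ on each. Choose
$\chi_V\ge0$ supported in $V$ with $\sum\chi_V^2=1$.

Call $l$ \emph{critical} for $V$ if $[l-1,l]$ meets $Nh_a(V)$ for some $a$.
There are at most $2(r+1)$ such indices. For any other $l$, some $\phi_a^l$ is
identically $1$ on $V$.

For each $V$ and each $l$ critical for $V$, in turn, we choose one link
$(\chi_V,a,l;l_1,\dots,l_m)$. Exclude as sources the indices which are
critical, or have already been chosen as sources, for a ball meeting $V$. At
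most $B$ indices are excluded. Among the others, $m$ have the same $a$ on $V$,
and we take these. This gives (1)--(3).

Let $\kappa_l$ be the sum of $\chi_V^2$ over the balls for which $l$ is not
excluded at the end of the process. Then $\sum_l(1-\kappa_l)\le B$, and (4)
holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{projection:prop}]
Put $\mathfrak c=\sum_\beta q_\beta\ind(L_{\sigma_\beta}^{\otimes k})$. Given
$w$, take the data of Lemma~\ref{local sum:lemma}. By part (3) of that lemma,
two bundles on $\mathbb T$ are stably isomorphic. Fix a smooth unitary
isomorphism and pull it back by $\sqrt k\,\theta$. Its covariant derivative
becomes $O(k^{1/2})$. On the contractible set $U$, the pullback of
$L_{\Sigma_\beta}$ is isomorphic, with its connection, to
$L_{\sigma_\beta}^{\otimes k}$. So Lemma~\ref{index:lemma} gives
\begin{equation} \label{local class:eq}
\mathfrak c(w)=[Q^w(w)],\qquad Q^w=\bigoplus_\nu Q_\nu,
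\end{equation}
where $Q_\nu$ belongs to $\omega_\nu$. Thus $\mathfrak c$ is represented in
each fibre by a full projection.

We claim that a positive multiple of $\mathfrak c$ is represented by a
projection of $\dot\cK$ which is full in every fibre. Write
$\mathfrak c=[p']-[p'']$, and add many copies of $e$ to both terms. By
(\ref{local class:eq}) and compactness, we may assume that in every fibre $p'$
is equivalent to the direct sum of $p''$ and a full projection. So there are a
finite open cover $(U_a)$, an integer $m$, and elements
$v_a,y_{a,1},\dots,y_{a,m}$ of $p''\dot\cK p'$ such that over $U_a$
\[
v_av_a^*=p'',\qquad y_{a,\nu}v_a^*=0,\qquad
\sum_\nu y_{a,\nu}y_{a,\nu}^*=p'',
\]
and $p'-v_a^*v_a$ is full. Apply Lemma~\ref{links:lemma}. With $e_{l,l'}$
denoting matrix units, put
\[
v^l=\sum_a\phi_a^lv_a,\qquad
T=\sum_lv^l\otimes e_{l,l}
+\sum_{\rm links}\sum_\nu\chi\,y_{a,\nu}\otimes e_{l,l_\nu}.
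\]
By (1) and (2) of that lemma, $TT^*$ is diagonal with entries
$v^lv^{l*}+\zeta_lp''$. By (3), these are at least $p''$. So
$P=p'\otimes1_N-T^*(TT^*)^{-1}T$ is a projection of class $N\mathfrak c$, the
inverse being taken in the corner of $p''\otimes1_N$. By (4), $P(w)$ dominates
some $(p'-v_a^*v_a)(w)\otimes e_{l,l}$ with $w\in U_a$. This proves the claim.
Replace $P$ by a smooth projection of $\cK$ in the same equivalence class.

If $P_1,P_2$ are full projections with the same class, then
$P_1\oplus P_0\sim P_2\oplus P_0$ for some $P_0$. For large $j$, the projection
$P_0$ is subequivalent to both $jP_1$ and $jP_2$. Exchanging one summand at a
time gives $2jP_1\sim jP_1\oplus jP_2\sim2jP_2$. Hence for each $w$ there is
$j_w$ with
\begin{equation} \label{equiv:eq}
j_wP(w)\sim j_wNQ^w(w).
\end{equation}

Let $v$ be a smooth partial isometry in $\cK_w$ implementing (\ref{equiv:eq}),
with $v^*v=j_wP(w)$ and $vv^*=Q$. The elements $b_j=v^*\delta_j(v)v^*v$ are
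self-adjoint. On the smooth part of $v^*v\cK_w$ we have
$v^*v\,\delta_j+b_j=v^*\circ Q\delta_j\circ v$. Taking commutators shows that
the curvature of $b$ is $v^*Q[\delta_iQ,\delta_jQ]Qv$. By
Lemma~\ref{index:lemma}(2) and the admissibility of the $\omega_\nu$, it is
within less than $\eta$ of $\ii g_{ij}(w)v^*v$.

Lift the $b_j$ to self-adjoint elements of $\cK$, convolve with an approximate
identity on $\Re^n$, and compress by $j_wP$. In the fibre these elements
converge to $b_j$, together with their derivatives. So $j_wP$ has a connection
admissible at $w$, and hence near $w$. Cover $W$ by finitely many of these
neighborhoods. Then $p=jP$ satisfies (1), for a common multiple $j$ of the
corresponding $j_w$.

For (2), write $P_1=j_wP$ and $Q_1=j_wNQ^w$. Extend (\ref{equiv:eq}) to a
neighborhood of $w$ by an element $v\in Q_1\cK P_1$. Both $P_1$ and $Q_1$ have
trace norm $O(k^{d/2})$. So for $f$ supported near $w$, the numbers
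\[
\Tr(fP_1),\quad\Tr(fv^*v),\quad\Tr(fvv^*),\quad\Tr(fQ_1^2)
\]
differ by $o(k^{d/2})$. Lemmas~\ref{index:lemma}(2) and
\ref{local sum:lemma}(2) give
$k^{-d/2}\Tr(fP_k)\to N\pi^{-d/2}\int f\rho_d$. A partition of unity finishes
the proof.
\end{proof}

\section{Gluing of Connections}
\label{glue:sec}

We now prove Theorem~\ref{model:thm}. Let $p$ be as in
Proposition~\ref{projection:prop}, and assume $\eta\le1/2$. Choose a finite
open cover $(U_a)$ and connections $b^a$ on $p$ which are admissible on $U_a$.
Joining them by a partition of unity creates large errors in the curvature. We
remove these errors by moving to a larger space, on which operators $X_j$
satisfy the desired relations asymptotically. We then cut back to finite
dimensions by the kernel of an operator which has a uniform spectral gap and
controlled commutators with the $X_j$.

Write $H=p_k\mathsf H$, and $\bar f=p_kfp_k\in B(H)$ for $f\in C(W)$. The map
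$f\mapsto\bar f$ is unital, positive and asymptotically multiplicative. For a
continuous partition of unity $(\phi_a)$, call the connection
\[
b=\tfrac12\sum_a(\bar\phi_ab^a+b^a\bar\phi_a)
\]
a \emph{mixture}. Each $b^a$ is itself a mixture. For a mixture put
\[
Z_j=\sqrt k\,\bar x_j+b_j,\qquad E_{ij}=[Z_i,Z_j]-\ii\bar g_{ij}.
\]
Since $b(w)=\sum\phi_a(w)b^a(w)$, the numbers $\limsup\|b_j\|$ and
$\limsup\|E_{ij}\|$ are bounded independently of the mixture. Also
$\|[Z_j,\bar f]\|\to0$, because $\|[b_j,\bar f]\|\to0$ and
$\sqrt k\|[\bar x_j,\bar f]\|\le2\|\delta_jp\|\,\|[f,p_k]\|$.

\begin{conventions}
The letter $C$ denotes constants depending only on $n$. The terms $o(1)$ and
$O(1)$ refer to $k\to\infty$. They may depend on all choices made, but not on
the variable $t$ or the vector $\psi$ below.

Consider bounded sequences of operators between spaces $H\otimes\mathfrak h$
which commute asymptotically with all $\bar f$. Modulo null sequences they are
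entries of a $C(W)$-algebra. We write $\|\cdot\|_w$ for its fibre norms, so
that $\limsup_k\|B_k\|=\max_w\|B\|_w$. In the fibre at $w$, the operator
$\bar f$ is the scalar $f(w)$.
\end{conventions}

Let $\cH=L^2(\Re^n)\otimes H\otimes\wedge\Ce^n=\cH^+\oplus\cH^-$, graded by the
parity of the degree in $\wedge\Ce^n$. Let $t_j$ be the coordinates on $\Re^n$
and $z_j=-\ii\partial/\partial t_j$. With $\varepsilon_j$ denoting exterior
multiplication, put $c_j=\ii(\varepsilon_j-\varepsilon_j^*)$ and
$c_j'=\varepsilon_j+\varepsilon_j^*$. These are anticommuting self-adjoint
involutions. For a mixture define
\[
X_j=z_j+\tfrac12(\bar gt)_j,\qquad Y_j=z_j-\tfrac12(\bar gt)_j-Z_j,\qquad
D=\sum_j(c_jY_j+c_j't_j),
\]
where $(\bar gt)_j=\sum_i\bar g_{ji}t_i$.

Write $\simeq$ for equality up to a matrix function of $t$ of norm
$o(1)(1+|t|^2)$. Direct computation gives
\begin{gather}
[X_i,X_j]\simeq\ii\bar g_{ij},\qquad[X_i,Y_j]\simeq0,\qquad
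[Y_i,Y_j]\simeq E_{ij},\qquad[D,X_j]\simeq\ii c_j',\label{comm:eq}\\
D^2\simeq\sum_j(Y_j^2+t_j^2)+2\deg-n+\sum_{i<j}c_ic_jE_{ij}.\label{square:eq}
\end{gather}
The commutators of $\bar f$ with $X_j$ and $Y_j$ have norm $o(1)(1+|t|)$.

For Schwartz functions put
$\|\psi\|_*^2=\sum_j(\|Y_j\psi\|^2+\|t_j\psi\|^2)$. Since $[Y_j,t_j]=-\ii$, we
have $\|\psi\|_*^2\ge n\|\psi\|^2$. By (\ref{square:eq}) there is a constant
$A\ge1$, independent of the mixture, such that for large $k$
\begin{equation} \label{apriori:eq}
\|\psi\|_*^2\le2\|D\psi\|^2+A\|\psi\|^2 .
\end{equation}
For odd $\psi$, (\ref{square:eq}) also gives
\begin{equation} \label{odd:eq}
\|D\psi\|^2\ge2\|\psi\|^2-\sum_{i<j}\|E_{ij}\psi\|\,\|\psi\|
-o(1)\|\psi\|_*^2 .
\end{equation}

The entries of $\bar g$ commute asymptotically. So for large $k$, the part of
the symbol of $D$ which is linear in $(t,z)$ is invertible for $(t,z)\ne0$, as
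one sees by squaring it. That is, $D$ is globally elliptic. We use the standard
consequences \cite[Chapter IV]{Shubin}. The operator $D$ is self-adjoint on
$\{\psi:t_j\psi,z_j\psi\in L^2\text{ for all }j\}$, has compact resolvent, and
has the Schwartz functions as a core. If $D\psi$ is Schwartz, so is $\psi$.
Scaling $\bar g$ and $Z$ to zero preserves ellipticity and leads to the
Bott--Dirac operator, whose kernel is $e^{-|t|^2/2}\otimes H\otimes1$. Hence
\begin{equation} \label{fredholm:eq}
\ind D^+=\dim H .
\end{equation}

Let $u(t)=e^{\ii t\cdot Z}$. Then $\|[u(t),\bar f]\|\le o(1)|t|$, and Duhamel's
formula gives
\begin{gather*}
z_ju(t)=\int_0^1u(st)Z_ju(-st)\,ds\ u(t)=u(t)\int_0^1u(-st)Z_ju(st)\,ds,\\
u(t)Z_ju(-t)\simeq Z_j+(\bar gt)_j
+\ii\int_0^1u(st)\sum_it_iE_{ij}\,u(-st)\,ds .
\end{gather*}
In the matrix functions $Y_ju$ and $X_ju-uZ_j$, the terms containing $Z_j$ and
$\bar gt$ cancel up to $\simeq$. So both commute with every $\bar f$ up to
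$\simeq$. Moreover, if $0\le\chi\le1$ vanishes wherever $b$ is not admissible,
then
\begin{equation} \label{duhamel:eq}
\|(Y_ju)(t)\bar\chi\|+\|(X_ju-uZ_j)(t)\bar\chi\|
\le C\eta|t|+o(1)(1+|t|^2).
\end{equation}
Define an isometry $J:H\to\cH^+$ by
$Jv=\pi^{-n/4}e^{-|t|^2/2}u(t)v\otimes1$. The operator $\sum(c_jz_j+c_j't_j)$
kills $e^{-|t|^2/2}\otimes1$. Therefore
\begin{equation} \label{J:eq}
\|DJ\|_w\le C\eta,\qquad\|X_jJ-JZ_j\|_w\le C
\qquad\text{if $b$ is admissible at $w$.}
\end{equation}

Where a mixture is not admissible, $D^+$ may fail to be onto. The next lemma
provides maps from $H$ which reach all odd vectors of bounded energy. We write
$Z^a$ for the operators belonging to $b^a$.

\begin{lemma} \label{window:lemma}
Put $\delta=1/(8A)$. There are $\xi_1,\dots,\xi_m\in\Ze^n$, and for each $a$
operators $s_1^a,\dots,s_m^a:H\to\cH^-$, with the following properties. They
commute asymptotically with all $\bar f$, their ranges consist of smooth
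functions supported in a fixed ball, and

(1) the row $(s_\nu^a)_\nu$ has norm at most $1$;

(2) the row $\big(X_js_\nu^a-s_\nu^a(Z_j^a+\xi_{\nu,j})\big)_\nu$ has
$\|\cdot\|_w\le C$ for $w\in U_a$;

(3) for every mixture and all large $k$, all odd Schwartz functions satisfy
\[
\sum_\nu\|s_\nu^{a*}\psi\|^2\ge\|\psi\|^2-\delta\|\psi\|_*^2 .
\]
\end{lemma}
\begin{proof}
Fix a real $\varphi\in C_c^\infty((-\pi,\pi)^n)$ whose translates
$\varphi_\lambda(t)=\varphi(t-\lambda)$, $\lambda\in\Ze^n$, satisfy
$\sum\varphi_\lambda^2=1$. For $\lambda,\xi\in\Ze^n$, and $o$ in an orthonormal
basis of $\wedge^{\rm odd}\Ce^n$, put
\[
u_\lambda(t)=e^{\ii(t-\lambda)\cdot(Z^a-\frac12\bar g\lambda)},\qquad
s_{\lambda\xi o}v=(2\pi)^{-n/2}e^{\ii\xi\cdot t}
\varphi_\lambda(t)u_\lambda(t)v\otimes o .
\]
Our operators will be those with $|\lambda|\le R$ and $|\xi|\le R'$. Parseval's
identity gives
$\sum_{\xi,o}\|s_{\lambda\xi o}^*\psi\|^2=\|\varphi_\lambda\psi\|^2$, and (1)
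follows.

The operators in (2) have the same form as $s_{\lambda\xi o}$, with
$\varphi_\lambda u_\lambda$ replaced by
\[
B_\lambda=(z_j\varphi_\lambda)u_\lambda
+\varphi_\lambda(X_ju_\lambda-u_\lambda Z_j^a).
\]
Subtracting $\frac12\bar g\lambda$ from $Z^a$ changes $E_{ij}$ by $o(1)$. So
(\ref{duhamel:eq}) applies in the variable $t-\lambda$, after writing
$X_j=z_j+\frac12(\bar g(t-\lambda))_j+\frac12(\bar g\lambda)_j$. It gives
$\|B_\lambda(t)\bar\chi\|\le C+o(1)$ for $0\le\chi\le1$ supported in $U_a$. By
Parseval's identity, the squared norm of the row multiplied by $\bar\chi$ is at
most $\sup_t\sum_{|\lambda|\le R}\|B_\lambda(t)\bar\chi\|^2$. The supports have
bounded overlap, so (2) holds with $C$ independent of $R$ and $R'$.

For (3), the terms with $|\lambda|>R$ sum to at most $CR^{-2}\|\psi\|_*^2$. Fix
$R$ with $CR^{-2}\le\delta/2$. For $|\lambda|\le R$ we have
\[
\sum_{|\xi|>R',\,o}\|s_{\lambda\xi o}^*\psi\|^2
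\le R'^{-2}\sum_j\|z_j(\varphi_\lambda u_\lambda^*\psi)\|^2,\qquad
z_j(u_\lambda^*\psi)=u_\lambda^*\big(z_j-(z_ju_\lambda)u_\lambda^*\big)\psi .
\]
On $\supp\varphi_\lambda$, Duhamel's formula shows that
$(z_ju_\lambda)u_\lambda^*-Z_j^a$ is bounded. So is $Z_j^a-Z_j=b^a_j-b_j$.
Hence $z_j-(z_ju_\lambda)u_\lambda^*$ differs there from $Y_j$ by a bounded
function. For large $k$ the bound is independent of $k$ and of the mixture. A
sufficiently large $R'$ therefore gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model:thm}]
Apply Lemma~\ref{links:lemma} with this $m$ and with $\epsilon=\eta^2$. Each
partition $\phi^l$ defines a mixture, with operators $Z^{(l)},D_l,J_l$. It is
admissible wherever $l$ is pure. On $\cH^N$ we now write $D=\bigoplus D_l$ and
$J=\bigoplus J_l$, and we add the squares of the norms $\|\cdot\|_*$.

By Lemma~\ref{links:lemma}(2) there are continuous maps
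$\vartheta^l:W\to\Re^n$ such that, on the support of each link,
$\vartheta^{l_\nu}=\xi_\nu$ for its sources and $\vartheta^l=0$ for its target.
Put
\[
\tilde X_j=\bigoplus_l(X_j+\bar\vartheta_j^{\,l}),\qquad
S=\sum_{\rm links}\sum_\nu\bar\chi\,s_\nu^aJ_{l_\nu}^*\otimes e_{l,l_\nu},
\qquad T=D^++S .
\]
The first and last relations in (\ref{comm:eq}) hold also for $\tilde X$.

\smallskip
\emph{Step 1: bounds for $S$.} We claim that
\begin{equation} \label{S:eq}
\limsup\|S\|\le1,\quad\limsup\|DS^*\|\le C\eta,\quad
\limsup\|\tilde X_jS-S\tilde X_j\|\le C .
\end{equation}
It is enough to check this in the fibre at a point $w$. The links with
$\chi(w)\ne0$ have pairwise disjoint sets of sources. So $S$ is a direct sum,
over the targets, of rows, and in each row $\sum\chi(w)^2\le1$. The first two
bounds now follow from Lemma~\ref{window:lemma}(1) and (\ref{J:eq}). For the
third, the entry belonging to a link and a source $l'=l_\nu$ is $\chi(w)$ times
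\[
\big(X_js_\nu^a-s_\nu^a(Z_j^a+\xi_{\nu,j})\big)J_{l'}^*
+s_\nu^a\big(Z_j^a-Z_j^{(l')}\big)J_{l'}^*
-s_\nu^a\big(X_jJ_{l'}-J_{l'}Z_j^{(l')}\big)^* .
\]
The middle term vanishes in the fibre by Lemma~\ref{links:lemma}(1). The rows
formed by the other two are bounded by Lemma~\ref{window:lemma} and
(\ref{J:eq}).

\smallskip
\emph{Step 2: the spectral gap.} Let $\psi=(\psi_l)$ be odd and Schwartz.
Different links with a common source have disjoint supports. So by
Lemma~\ref{window:lemma}(3),
\begin{align*}
\|S^*\psi\|^2
&=\sum_{\rm links}\sum_\nu\|s_\nu^{a*}\bar\chi\psi_l\|^2+o(1)\|\psi\|^2\\
&\ge\sum_l\langle\bar\zeta_l\psi_l,\psi_l\rangle-(\delta+o(1))\|\psi\|_*^2 .
\end{align*}
Here we moved $\bar\chi$ past the $Y_j$ and used $\zeta_l\le1$.

The function $h_l=(1-\zeta_l)^{1/2}$ vanishes wherever $l$ is not pure. Hence
$\limsup\|E_{ij}\bar h_l\|\le\eta$ for the $l$-th mixture. Also
$\|D_l\bar h_l\psi_l\|\le\|D_l\psi_l\|+o(1)\|\psi_l\|_*$. Applying
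(\ref{odd:eq}) to $\bar h_l\psi_l$ gives
\[
\tfrac12\|D\psi\|^2\ge\sum_l\langle(1-\bar\zeta_l)\psi_l,\psi_l\rangle
-C\eta\|\psi\|^2-o(1)\|\psi\|_*^2 .
\]
Add the two inequalities. By (\ref{apriori:eq}) we have
$2\delta\|\psi\|_*^2\le\frac12\|D\psi\|^2+\frac14\|\psi\|^2$. So for large $k$
\[
\|D\psi\|^2+\|S^*\psi\|^2\ge(\tfrac34-C\eta)\|\psi\|^2 .
\]
By (\ref{S:eq}), the cross term in $\|T^*\psi\|^2$ has modulus at most
$C\eta\|\psi\|^2$. We can therefore choose $\eta_n$, depending only on $n$, so
that $\|T^*\psi\|\ge\frac12\|\psi\|$ for $\eta\le\eta_n$ and large $k$.

Thus $T$ is onto. Put $H_k'=\ker T$, and let $P$ be the orthogonal projection
onto it. Since $S$ has finite rank, (\ref{fredholm:eq}) and the bound for $T^*$
give
\begin{equation} \label{gap:eq}
\dim H_k'=N\dim H,\qquad\|(1-P)\psi\|\le2\|T\psi\|
\end{equation}
for all $\psi$ in the domain of $T$.

\smallskip
\emph{Step 3: the matrices.} Let $\psi\in H'_k$ be a unit vector. Then
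$D\psi=-S\psi$ is smooth and supported in a fixed ball. So $\psi$ is Schwartz,
and $\|\psi\|_*=O(1)$ by (\ref{apriori:eq}). Apply (\ref{apriori:eq}) again,
using $D(t_j\psi)=-t_jS\psi-\ii c_j\psi$. This gives
$\|\,|t|^2\psi\|=O(1)$. Hence every error hidden in $\simeq$ tends to zero in
norm on $H_k'$. By (\ref{comm:eq}), (\ref{S:eq}) and (\ref{gap:eq}),
\[
\|(1-P)\bar fP\|\le2\|[T,\bar f]P\|\to0,\qquad
\|(1-P)\tilde X_jP\|\le2\|[T,\tilde X_j]P\|\le C+o(1).
\]
Define
\[
\Psi_k(f)=P\bar fP,\qquad\hat x_{k,j}=k^{-1/2}P\tilde X_jP .
\]
The first estimate shows that $\Psi_k$ is asymptotically multiplicative. On the
$l$-th summand we have
$\tilde X_j-\sqrt k\,\bar x_j=Y_j+(\bar gt)_j+b_j+\bar\vartheta^{\,l}_j$, which
is $O(1)$ on $H_k'$. This proves assertion (1) of the theorem. Assertion (2)
follows from the second estimate, (\ref{comm:eq}) and
\[
k[\hat x_{k,i},\hat x_{k,j}]=P[\tilde X_i,\tilde X_j]P
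-P\tilde X_i(1-P)\tilde X_jP+P\tilde X_j(1-P)\tilde X_iP .
\]

\smallskip
\emph{Step 4: the traces.} Put $\kappa=\bigoplus\bar\kappa_l$ and
$N_k=N\dim H$. By Lemma~\ref{links:lemma}(4) and (\ref{J:eq}), we have
$\|SJ\kappa\|\to0$ and $\limsup\|DJ\kappa\|\le C\eta$. So
$\limsup\|(1-P)J\kappa\|\le C\eta$. In the Hilbert--Schmidt norm,
$\|1-\kappa\|_2^2\le\Tr(1-\kappa)\le\eta^2N_k$. Therefore
$\|(1-P)J\|_2^2\le C\eta^2N_k$ for large $k$.

The projections $P$ and $JJ^*$ both have rank $N_k$. Hence
$\|P-JJ^*\|_2^2=2\|(1-P)J\|_2^2$, and $P-JJ^*$ has trace norm at most
$C\eta N_k$. Since $\|J^*\bar fJ-\bar f\|\to0$, we get
\[
\limsup|\tr\Psi_k(f)-\tr\bar f|\le C\eta\|f\| .
\]
By Proposition~\ref{projection:prop}(2),
$\tr\bar f\to\int f\rho_d/\int\rho_d$. This proves assertion (3).
\end{proof}

\end{document}
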